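# A short formal proof of Huang's construction of twisted modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a grading-restricted vertex superalgebra and $g$ any automorphism of $V$. Huang proved that suitable generating twisted fields and twist fields make a space $W$ into a $g$-twisted $V$-module, and used this to construct universal lower-bounded twisted modules. His proof rests on the convergence and analytic continuation of multivalued correlation functions in arbitrarily many variables. We give a short algebraic proof of a more general construction theorem, which needs no gradings. We then deduce Huang's theorem and the universal property. The latter requires a correction to one exponent when $g$ is not semisimple.

## 1. Introduction

**Previous results.** The results in question are Huang's construction theorem [H1, Theorem 4.3] and its application to universal modules [H1, Theorems 5.1 and 5.2, Corollary 5.3]. As far as I know, the proof in [H1] is the only one. The sequel [H3] quotes the theorem and shows that one of its hypotheses follows from the others.

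That proof first establishes convergence and commutativity, branch by branch, for products of arbitrarily many twisted fields, one twist field and arbitrarily many fields of $V$. It then defines vertex operators by iterated residues and proves associativity by re-expansion in larger domains.

Li [L], for finite order, and Bakalov [B], in general, proved that local twisted fields on $W$ generate *some* vertex algebra for which $W$ is a twisted module. This leaves the main point, which is that the fields obey the relations of the *given* algebra $V$.

**What is new.** Our proof, which is Section 3, has two ideas.

1. After conjugation by $e^{xL(-1)}$, the hypothesis on a twist field says that associativity holds on a single vector. Twist fields therefore never have to enter a multi-point product.
2. Once denominators are cleared, the vertex operators are given by the Taylor formula (7) below. Locality and associativity both follow by concatenating two lists of generators.

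The proof uses no convergence, no grading, no Dong's lemma, no theorem on local systems and no lemma of [H1] or [H2]. Section 4 translates the result into Huang's analytic definition, using only expansions of one explicit function of two variables. Section 5 treats the universal module. It also shows by an example that the locality exponents printed in [H1, §5] can be too small for non-semisimple $g$, and gives correct ones.

**Borrowed ideas.** Formula (7) is a formal version of Huang's residue formula [H1, H4]. The passage between associativity and commutativity by skew-symmetry comes from [FHL, H2]; we run it backwards. The form (2) of associativity is that of [B]; see also [DLM]. Step 3 in Section 3.3 is a variant of Goddard's uniqueness argument [G].

## 2. The construction theorem

### Series

A *series* in $x$ is a formal sum $\sum e_{\lambda,k}\,x^\lambda(\log x)^k$, over $\lambda\in\mathbb C$ and $k\in\mathbb N$, with coefficients in a vector space. Series in several variables are defined likewise.

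A series is *truncated in $x$* if the monomials in $x$ that occur lie in finitely many of the sets $x^{\lambda+\mathbb N}(\log x)^k$. It is *truncated* if it is truncated in every variable, that is, if it is a finite sum of monomials times power series. A *field* on $W$ is a linear map from $W$ to truncated $W$-valued series in one variable. Its coefficients are its *modes*.

We always expand in the second summand: $F(y+z)=e^{z\partial_y}F(y)$. Variables of a truncated series may be set equal. So for truncated $F$, the expressions $F(y+z,y)$ and
$$F(y+\mathbf z)=F(y+z_1,\dots,y+z_k)$$
are power series in the $z$'s whose coefficients are truncated in $y$. These substitutions compose as usual, respect multiplication by truncated scalar series, and commute with linear maps of the coefficients. Multiplication by $x-y$ is injective on series truncated in $y$, as one sees from a lowest power of $y$.

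We write $-x$ for $e^{\pi i}x$, so that $\log(-x)=\log x+\pi i$. We write $\mu$ for the substitution $x\mapsto e^{2\pi i}x$.

### Modules

Let $V$ be a vertex superalgebra with translation operator $T$, and let $g$ be a locally finite automorphism. Write $g=e^{2\pi i\mathcal L}$, where $\mathcal L=\mathcal S+\mathcal N$ is a Jordan decomposition and the eigenvalues of $\mathcal S$ have real part in $[0,1)$. Put $x^{\mathcal L}=x^{\mathcal S}e^{\mathcal N\log x}$. Brackets of two fields are supercommutators, and vectors have a parity $|v|$ whenever a sign requires it.

A *weak $g$-twisted module* is a space $W$ with a linear map $v\mapsto Y(v,x)$ from $V$ to fields on $W$, such that $Y(\mathbf 1,x)=1$ and the following hold for all $w\in W$, with $N$ sufficiently large depending on $u,v$:
$$(x-y)^N[Y(u,x),Y(v,y)]=0,\tag{1}$$
$$z^N\,Y(Y_V(u,z)v,y)w=\Big((x-y)^NY(u,x)Y(v,y)w\Big)\Big|_{x=y+z},\tag{2}$$
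$$Y(x^{\mathcal L}v,x)w\in W((x)).\tag{3}$$
By (1), the series in large parentheses is truncated. This is the notion in [B, Definition 4.1], with $\varphi=g^{-1}$. We use the standard fact that $Y_V$ satisfies (1) and (2); for (2), multiply the Jacobi identity by $z^N$ and take the residue in $x$.

A series that is polynomial in $\log x$ is $\mu$-invariant exactly when it has integral powers and no logarithms. Since $\mu(x^{\mathcal L})=gx^{\mathcal L}$, condition (3) for fields is equivalent to *equivariance*:
$$\mu Y(gv,x)=Y(v,x).\tag{3$'$}$$

### Data and statement

Let $U$ be a superspace with an even, invertible, locally finite operator $g$. Let $U\to V$ be an even $g$-equivariant map whose image generates $V$. We suppress this map from the notation.

Let $W$ be a vector space with an operator $T$ and a linear map $u\mapsto\phi(u,x)$ from $U$ to fields on $W$. For $a$ in an index set, let $\psi^a(x)$ be a linear map from $V$ to truncated $W$-valued series, with an assigned parity $|a|$. These are the *twist fields*. Assume the following.

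- **(H1)** $\phi(x^{\mathcal L}u,x)W\subset W((x))$. Equivalently, $\mu\phi(gu,x)=\phi(u,x)$.
- **(H2)** For $u,u'\in U$ there is $N\in\mathbb N$ with $(x-y)^N[\phi(u,x),\phi(u',y)]=0$.
- **(H3)** $[T,\phi(u,x)]=\partial_x\phi(u,x)$ and $T\psi^a(x)-\psi^a(x)T=\partial_x\psi^a(x)$.
- **(H4)** For each $u$ and $a$ there is an integer $K$ such that, for all $v\in V$,
$$\phi\big((x_1-x_2)^{K+\mathcal L}u,x_1\big)\psi^a(x_2)v=(-1)^{|u||a|}\psi^a(x_2)\,Y_V\big((-x_2+x_1)^{K+\mathcal L}u,x_1\big)v .$$
- **(H5)** The coefficients of the series $\psi^a(x)v$ generate $W$ under the modes of the fields $\phi(u,x)$.

**Theorem 1.** *Under (H1)–(H5), $W$ has a unique structure of weak $g$-twisted $V$-module with $Y(u,x)=\phi(u,x)$ for $u\in U$. It satisfies $[T,Y(v,x)]=\partial_xY(v,x)$, and there are vectors $w^a\in W$ such that*
$$\psi^a(x)v=(-1)^{|a||v|}e^{xT}Y(v,-x)w^a.\tag{4}$$

## 3. Proof of Theorem 1

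### 3.1. A twist field is associativity on one vector

An *orbit map* of $w\in W$ is a candidate for $v\mapsto Y(v,y)w$. Precisely, it is a linear map $v\mapsto\chi(v,y)$ from $V$ to truncated $W$-valued series, with $\chi(\mathbf 1,y)=w$, that has the following property. For $u\in U$, $v\in V$ and large $N$, the series $(x-y)^N\phi(u,x)\chi(v,y)$ is truncated and
$$z^N\chi(Y_V(u,z)v,y)=\Big((x-y)^N\phi(u,x)\chi(v,y)\Big)\Big|_{x=y+z}.\tag{5}$$

**Lemma 2.** *Define $\chi^a$ by $\psi^a(x)v=(-1)^{|a||v|}e^{xT}\chi^a(v,-x)$. Then $\chi^a$ is an orbit map of some vector $w^a$.*

*Proof.* By (H3) and $T\mathbf 1=0$, the series $e^{-xT}\psi^a(x)\mathbf 1$ has derivative zero. So $\chi^a(\mathbf 1,y)$ is a constant $w^a$.

In (H4) put $z=x_1$ and $y=-x_2$, and apply $e^{yT}$. By (H3) we have $e^{yT}\phi(u,z)e^{-yT}=\phi(u,z+y)$. The signs cancel, and (H4) becomes the equivalent identity
$$X(z+y)\chi^a(v,y)=\chi^a\big(Y_V((y+z)^{K+\mathcal L}u,z)v,\,y\big),\qquad X(x):=\phi(x^{K+\mathcal L}u,x).\tag{6}$$

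Let $u$ range over a finite-dimensional $\mathcal L$-stable subspace $U_0$ of one parity. Identity (6) persists when $K$ increases, so one $K$ serves for all of $U_0$. Take $N\in\mathbb N$ with $z^NY_V(U_0,z)v\subset V[[z]]$.

Multiply (6) by $z^N$ and call the result $G(z,y)$. The right side shows that $G$ is a power series in $z$. The left side shows that it is truncated in $y$. Applying $e^{-y\partial_z}$ to the left side and renaming $z$ as $x$ gives
$$(x-y)^NX(x)\chi^a(v,y)=G(x-y,y).$$
This series is truncated, and the substitution $x=y+z$ turns it into $G(z,y)$.

We have proved (5) with $u$ replaced by $x^{K+\mathcal L}u$ on the right and by $(y+z)^{K+\mathcal L}u$ on the left. The inverse matrix $x^{-K-\mathcal L}$ on $U_0$ has truncated entries. Multiplying by it gives (5). ∎

### 3.2. The Taylor formula

A *word* $\mathbf u$ is a list $u_1,\dots,u_k$ of elements of $U$, with $k\ge0$, together with a polynomial
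$$p(\mathbf x)=\prod_{r<j}(x_r-x_j)^{N_{rj}},$$
where $N_{rj}\in\mathbb N$ is a locality exponent for $u_r,u_j$ on both $V$ and $W$. Put
$$\Phi_{\mathbf u}(\mathbf x)=p(\mathbf x)\,\phi(u_1,x_1)\cdots\phi(u_k,x_k).$$
Define $\Phi^V_{\mathbf u}$ in the same way from $Y_V$, and put $P_{\mathbf u}(\mathbf z)=\Phi^V_{\mathbf u}(\mathbf z)\mathbf 1$.

By locality, any factor can be moved to the right end at the cost of a sign. Hence $\Phi_{\mathbf u}(\mathbf x)w$ is truncated and $P_{\mathbf u}(\mathbf z)\in V[[\mathbf z]]$. The module structure will be given, coefficientwise in $\mathbf z$, by
$$\boxed{\,Y\big(P_{\mathbf u}(\mathbf z),y\big)=\Phi_{\mathbf u}(y+\mathbf z).\,}\tag{7}$$

**Lemma 3.** *If $\chi$ is an orbit map of $w$, then $\chi(P_{\mathbf u}(\mathbf z),y)=\Phi_{\mathbf u}(y+\mathbf z)w$ for every word $\mathbf u$.*

*Proof.* We use induction on the length, the empty word being trivial. Let $\mathbf u$ consist of $u$ followed by the word $\mathbf v$, and write $\mathbf z=(z,\mathbf t)$. Let $q(z)$ be the product of the factors of $p(z,\mathbf t)$ that contain $z$. Then
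$$P_{\mathbf u}(z,\mathbf t)=q(z)Y_V(u,z)P_{\mathbf v}(\mathbf t),\qquad \Phi_{\mathbf u}(x,y+\mathbf t)=q(x-y)\phi(u,x)\Phi_{\mathbf v}(y+\mathbf t).$$
Work modulo terms of degree $\ge d$ in $\mathbf t$. Then $P_{\mathbf v}(\mathbf t)$ has finitely many coefficients, so (5) holds for $v=P_{\mathbf v}(\mathbf t)$ with a single $N$. Multiply it by $q(z)$ and use the induction hypothesis:
$$z^N\chi(P_{\mathbf u}(z,\mathbf t),y)=\Big((x-y)^N\Phi_{\mathbf u}(x,y+\mathbf t)w\Big)\Big|_{x=y+z}=z^N\Phi_{\mathbf u}(y+z,y+\mathbf t)w .$$
Cancel $z^N$. Since $d$ is arbitrary, the lemma follows. ∎

For any module structure extending $\phi$, each map $v\mapsto Y(v,y)w$ is an orbit map. So Lemma 3 forces (7). The same reasoning applied to $V$ itself gives
$$Y_V(P_{\mathbf u}(\mathbf z),s)=\Phi^V_{\mathbf u}(s+\mathbf z).\tag{8}$$

### 3.3. The graph of $Y$

Let $\Gamma\subset V\oplus\{\text{fields on }W\}$ be the span of the $\mathbf z$-coefficients of all pairs
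$$\big(P_{\mathbf u}(\mathbf z),\ \Phi_{\mathbf u}(y+\mathbf z)\big).$$
Call an element of $\Gamma$ even or odd if it comes from words of that total parity. Words of length $0$ and $1$ show that $\Gamma$ contains $(\mathbf 1,1)$ and $(u,\phi(u,y))$. Every $(v,b)\in\Gamma$ satisfies
$$b(y)w^a=\chi^a(v,y),\qquad [T,b(y)]=\partial_yb(y).\tag{9}$$
The first identity follows from Lemmas 2 and 3. The second follows from (H3), because $p$ is translation invariant.

**Step 1: $\Gamma$ projects onto $V$.** Let $V_1$ be the projection. Modulo $V_1$, the series $Y_V(u_1,z_1)\cdots Y_V(u_k,z_k)\mathbf 1$ is killed by $p\neq0$. It lies in $(V/V_1)((z_1))\cdots((z_k))$, which is a vector space over the field $\mathbb C((z_1))\cdots((z_k))$. So it vanishes. Since $U$ generates $V$, we get $V_1=V$. Together with (7), this proves uniqueness in Theorem 1.

**Step 2: concatenation.** *For $(v,b),(v',c)\in\Gamma$, each even or odd, and for large $N$,*
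$$(x-y)^N[b(x),c(y)]=0,\qquad\Big(s^NY_V(v,s)v',\ \big((x-y)^Nb(x)c(y)\big)\big|_{x=y+s}\Big)\in\Gamma[[s]].\tag{10}$$

To see this, concatenate two words $\mathbf u,\mathbf v$, using one large exponent $n$ between letters of $\mathbf u$ and letters of $\mathbf v$. Put $q(s)=\prod_{r,j}(s+z_r-t_j)^n$. The definitions, locality of the generators and (8) give
$$\begin{aligned}
\Phi_{\mathbf{uv}}(x+\mathbf z,y+\mathbf t)&=q(x-y)\,\Phi_{\mathbf u}(x+\mathbf z)\Phi_{\mathbf v}(y+\mathbf t)\\
&=(-1)^{|\mathbf u||\mathbf v|}q(x-y)\,\Phi_{\mathbf v}(y+\mathbf t)\Phi_{\mathbf u}(x+\mathbf z),\\
P_{\mathbf{uv}}(s+\mathbf z,\mathbf t)&=q(s)\,Y_V(P_{\mathbf u}(\mathbf z),s)P_{\mathbf v}(\mathbf t).
\end{aligned}$$

Work modulo terms of total degree $\ge d$ in $\mathbf z,\mathbf t$. Then $(z_r-t_j)^d=0$, so $s+z_r-t_j$ divides $s^d$. Hence $h(s)q(s)=s^N$ for some $N$ and some polynomial $h$ in $s,\mathbf z,\mathbf t$.

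Multiplying the first two lines by $h(x-y)$ gives the first claim of (10) for the coefficients of the two words. The pair in the second claim is the corresponding $(\mathbf z,\mathbf t)$-coefficient of
$$h(s)\,\big(P_{\mathbf{uv}}(s+\mathbf z,\mathbf t),\ \Phi_{\mathbf{uv}}(y+s+\mathbf z,y+\mathbf t)\big),$$
and so lies in $\Gamma[[s]]$. Since $d$ is arbitrary, (10) follows by bilinearity.

**Step 3: if $(0,b)\in\Gamma$, then $b=0$.** We may assume that the pair is even or odd. Let $Z=\{w:b(x)w=0\}$. By (9), $Z$ contains every $w^a$ and is $T$-stable.

Let $w\in Z$ and $(v',c)\in\Gamma$. Step 2 gives $(x-y)^Nb(x)c(y)w=0$. The series $b(x)c(y)w$ is truncated in $y$, so it vanishes. Thus $Z$ is stable under the modes of every such $c$, including the fields $\phi(u,y)$.

By Step 1 and (9), $Z$ therefore contains the coefficients of every $\chi^a(v',y)$. Being $T$-stable, it contains those of every $\psi^a(x)v'$. By (H5), $Z=W$.

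**Step 4: conclusion.** By Steps 1 and 3, $\Gamma$ is the graph of a linear map $Y$. This map satisfies (7), extends $\phi$, and has $Y(\mathbf 1,y)=1$. Now (10) is exactly (1) and (2), and (9) gives (4) and the formula for $[T,Y]$.

Finally, let $g\mathbf u$ be the word with letters $gu_r$ and the same $p$. Then $gP_{\mathbf u}=P_{g\mathbf u}$, and (H1) gives $\mu\Phi_{g\mathbf u}(x+\mathbf z)=\Phi_{\mathbf u}(x+\mathbf z)$. This is (3′). Theorem 1 is proved. ∎

## 4. Huang's formulation

From now on $V$ is grading-restricted, with grading operator $L(0)$, and $g$ preserves weights. In particular $g$ is locally finite.

By a *graded space* we mean a space $W$ with operators $L(0)$, $T=L(-1)$ and $g$ that is graded by weight, parity and $g$-weight. The weight spaces and $g$-weight spaces are generalized eigenspaces of $L(0)$ and $g$, and the real parts of the weights are bounded below.

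A *lower-bounded generalized $g$-twisted module* [H2, Definition 3.1], or *graded module* for short, is a graded space with a parity-preserving map $Y:V\otimes W\to W\{x\}[\log x]$. It must satisfy $Y(\mathbf 1,x)=1$, equivariance (3′), $[T,Y(v,x)]=\partial_xY(v,x)$, the identities
$$gY(v,x)g^{-1}=Y(gv,x),\qquad [L(0),Y(v,x)]=x\partial_xY(v,x)+Y(L(0)v,x),\tag{11}$$
and the following axiom.

*Duality.* For $u,v\in V$, $w\in W$ and $w'$ in the graded dual of $W$, the three series
$$\langle w',Y(u,x)Y(v,y)w\rangle,\quad(-1)^{|u||v|}\langle w',Y(v,y)Y(u,x)w\rangle,\quad\langle w',Y(Y_V(u,x-y)v,y)w\rangle$$
converge absolutely to a common function $F(x,y)/(x-y)^n$ in the respective regions
$$|x|>|y|>0,\qquad |y|>|x|>0,\qquad |y|>|x-y|>0.$$
Here $F$ is a finite linear combination of monomials $x^\lambda y^\nu(\log x)^k(\log y)^l$. Any one branch of the logarithm is used throughout, and the third equality is required where $|\arg x-\arg y|<\pi/2$.

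The equivalence of formal and analytic axioms is known; compare [HY]. We prove the version we need.

**Lemma 4.** *Assume all the axioms of a graded module except duality. Then the $Y(v,x)$ are fields satisfying (3), and duality is equivalent to (1) and (2). When duality holds, (1) holds for homogeneous $u,v$ with any $N\in\mathbb N$ such that*
$$z^NY_V(\mathcal N^ru,z)v\in V[[z]]\quad\text{for all }r\ge0.\tag{12}$$

*Proof.* Take all vectors homogeneous. By (11), the coefficient of $x^\lambda(\log x)^k$ in $Y(v,x)w$ has weight $\operatorname{wt}v+\operatorname{wt}w+\lambda$. Equivariance and the lower bound then give (3), so $Y(v,x)$ is a field.

Assume (1) and (2). The series $F=(x-y)^N\langle w',Y(u,x)Y(v,y)w\rangle$ is truncated and has a fixed total degree in $x,y$. Hence it is a finite sum. By (1) and (2), the three series are the expansions of $F/(x-y)^N$ in powers of $y/x$, $x/y$ and $(x-y)/y$. They converge as required, because the binomial and logarithmic series do.

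Conversely, assume duality. Convergent expansions of this kind are unique, since the functions $\xi^\lambda(\log\xi)^k$ with $0\le\operatorname{Re}\lambda<1$ are linearly independent over convergent Laurent series. So the three series are the three formal expansions of $F/(x-y)^n$.

By linearity we may replace $u$ by $x^{\mathcal L}u$. By (3), the new numerator $F$ is a Laurent polynomial in $x$. By (12) and the third expansion, $F/(x-y)^n$ has a pole of order at most $N$ at $x=y$. Cancelling powers of $x-y$, we may therefore take $n=N$, independently of $w$ and $w'$. The same applies to every $\mathcal N^ru$, so we can remove the matrix $x^{\mathcal L}$ again. This gives (1) and (2). ∎

**Theorem 5.** *In Theorem 1, suppose that $U$ is graded by weight compatibly with $V$, that $W$ is a graded space, and that $\phi(u,x)$ has parity $|u|$ and satisfies (11). Then $Y$ makes $W$ a graded module, generated by the coefficients of the $\psi^a(x)v$. It is the only such structure extending $\phi$.*

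*Proof.* Parity and the first identity in (11) are immediate from (7).

For the second, take a word with homogeneous letters and put $\delta=\sum_r\operatorname{wt}u_r-\deg p$. Then
$$[L(0),\Phi_{\mathbf u}(\mathbf x)]=\Big(\delta+\sum_r x_r\partial_{x_r}\Big)\Phi_{\mathbf u}(\mathbf x),\qquad L(0)P_{\mathbf u}(\mathbf z)=\Big(\delta+\sum_r z_r\partial_{z_r}\Big)P_{\mathbf u}(\mathbf z).$$
Under $x_r=x+z_r$, the operator $\sum x_r\partial_{x_r}$ becomes $x\partial_x+\sum z_r\partial_{z_r}$. So (7) gives the second identity.

Lemma 4 gives duality. It also shows that every graded module is a weak module, so uniqueness follows from Theorem 1. ∎

**Theorem 5 contains [H1, Theorem 4.3].** Given Huang's Data 2.2 and Assumptions 2.1 and 2.3, let $U$ have a basis $e_i$ indexed by his generators, with $e_0=0$ for his dummy index. Set
$$e_i\mapsto\phi^i_{-1}\mathbf 1,\qquad \mathcal Le_i=\alpha_ie_i+e_{\mathcal N_g(i)},\qquad \phi(e_i,x)=\phi^i_W(x).$$
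His Property 5(iii) says that conjugation by $e^{2\pi i\mathcal S_g}$ and by exponentials of $\mathcal N_g$ acts on $\phi(u,x)$ through $u$. This gives the first identity in (11). It also turns Property 5(ii) into (H1) and Property 7 into (H4).

Properties 6, 2 and 4 are (H2), (H3) and (H5). Property 1 gives the second identity in (11). Properties 3, 5(i) and 5(iv), and the parts of Properties 1 and 5(ii) that concern $\psi^a$, are not needed.

## 5. The universal module

Keep this $U$. Let $M$ be a superspace with commuting, even, locally finite operators $L(0)$ and $g$, with $g$ invertible. Let $B\in\mathbb R$ be a lower bound for the real parts of the weights of $M$.

Let $\mathcal A$ be the tensor algebra on $(U\otimes\mathbb C[t^{\pm1}])\oplus\mathbb CL(0)\oplus\mathbb CT$. Let $\widetilde M$ be the free $\mathcal A$-module on $M\otimes\mathbb C[t^{\pm1}]\otimes V$. Write $u[n]=u\otimes t^n$ and $[m,n,v]=m\otimes t^n\otimes v$, and put
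$$\phi(u,x)=\sum_{n\in\mathbb Z}(x^{-\mathcal L}u)[n]\,x^{-n-1},\qquad\psi^m(x)v=\sum_{n\in\mathbb Z}[m,n,x^{-\mathcal L}v]\,x^{-n-1}.$$
The coefficients of $x^\lambda(\log x)^k$ in these two series are given the weights $\operatorname{wt}u+\lambda$ and $\operatorname{wt}m+\operatorname{wt}v+\lambda$. The symbols $L(0)$ and $T$ have weights $0$ and $1$. The parity operator and $g$ act simultaneously on all entries $u,m,v$, and fix $L(0)$ and $T$.

Fix $N_{ij}\in\mathbb N$. Let $\widehat M$ be the largest quotient $\mathcal A$-module of $\widetilde M$ in which the following hold.

- **(R1)** Vectors whose weight has real part less than $B$ vanish.
- **(R2)** $(x-y)^{N_{ij}}[\phi(e_i,x),\phi(e_j,y)]=0$.
- **(R3)** (H3) holds, $\phi$ satisfies the second identity in (11), and
$$L(0)\psi^m(x)v=x\partial_x\psi^m(x)v+\psi^m(x)L(0)v+\psi^{L(0)m}(x)v.$$
- **(R4)** (H4) holds for $u=e_i$ and homogeneous $m$, where $K$ is the least positive integer with
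$$K>\operatorname{wt}e_i-1+\operatorname{Re}(\operatorname{wt}m-\alpha_i)-B.$$

Relation (R4) makes sense once (R1) is imposed. This is the presentation of $\widehat M^{[g]}_B$ in [H1, §5], with the exponents of $t$ shifted to integers. Huang also requires $\psi^m(x)\mathbf 1$ to be a power series. That is automatic, since the first paragraph of the proof of Lemma 2 gives $\psi^m(x)\mathbf 1=e^{xT}\iota(m)$, where $\iota(m)=[m,-1,\mathbf 1]$.

For target modules we make explicit a convention that is tacit in [H1]:
$$g,\ L(0),\ T\text{ are even},\qquad[L(0),T]=T,\qquad[g,L(0)]=[g,T]=0.\tag{13}$$
Module maps commute with $Y$, $L(0)$, $T$ and $g$.

**Theorem 6** (compare [H1, Theorems 5.1 and 5.2, Corollary 5.3]).

*(a) For any choice of the $N_{ij}$, the space $\widehat M$ has a unique graded module structure extending $\phi$. It is generated by the coefficients of the $\psi^m(x)v$ and satisfies (13).*

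*(b) Suppose that each $N_{ij}$ satisfies (12) for $u=e_i$, $v=e_j$. Let $W$ be a graded module satisfying (13) whose weights have real part at least $B$. Let $f:M\to W$ be an even linear map commuting with $g$ and $L(0)$. Then there is a unique module map $\tilde f:\widehat M\to W$ with $\tilde f\iota=f$. Its image is the submodule generated by the coefficients of the twist vertex operators*
$$\Psi^m(x)v:=(-1)^{|m||v|}e^{xT}Y(v,-x)f(m).$$
*In particular, if these coefficients generate $W$, then $W$ is a quotient of $\widehat M$.*

*Proof.* (a) The relations are homogeneous in weight and parity, and their span is $g$-stable. Stability is clear except for (R2), where it follows from $\phi(gu,x)=\mu^{-1}\phi(u,x)$. So the gradings and the locally finite operator $g$ descend to $\widehat M$.

By (R1), the series $\phi(u,x)w$ and $\psi^m(x)v$ are truncated. Conditions (H1)–(H4) and (11) for $\phi$ hold by construction. By (R3), the symbols $L(0)$ and $T$ can be moved to the right and eliminated. So the monomials
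$$u_1[n_1]\cdots u_k[n_k]\,[m,n,v]$$
span $\widehat M$, which is (H5).

By (R3), $L(0)$ acts on a homogeneous monomial as its weight plus a sum of commuting locally nilpotent operators. These are $-\mathcal N$ on each $u_r$ and on $v$, and the nilpotent part of $L(0)$ on $m$. Thus $\widehat M$ is a graded space, and Theorem 5 applies.

By (R3), the operator $[L(0),T]-T$ commutes with $\phi$ and kills every $\psi^m(x)v$, so it is zero. The rest of (13) holds by construction.

(b) By (3), the series $Y(x^{\mathcal L}u,x)$ and $\Psi^m(x)x^{\mathcal L}v$ have integral powers and no logarithms. So $\mathcal A$ acts on $W$ with $\phi(u,x)$ acting as $Y(u,x)$, and there is an $\mathcal A$-linear map $\widetilde M\to W$ sending $\psi^m(x)v$ to $\Psi^m(x)v$. By (11) and (13), this map preserves weight and parity and commutes with $g$.

It respects (R1) by the bound on the weights of $W$, and (R2) by Lemma 4.

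For (R3), the identities for $\phi$ are module axioms. Those for $\Psi^m$ follow from (11), from $L(0)e^{xT}=e^{xT}(L(0)+xT)$, and from $Y(Tv,x)=\partial_xY(v,x)$. The last identity follows from (2) with second argument $\mathbf 1$.

For (R4) we check the equivalent identity (6), with $\chi(v,y)=Y(v,y)w$ and $w=f(m)$. The bound on $K$ and the bound on weights give $X(x)w\in W[[x]]$. By (1), for large $N$ the series
$$F(x,y)=(x-y)^NX(x)Y(v,y)w$$
is then a power series in $x$, truncated in $y$. Hence $F(z+y,y)=F(y+z,y)$. By (2), this equation is (6) multiplied by $z^N$.

The map therefore descends to $\tilde f:\widehat M\to W$, with $\tilde f\iota=f$. It intertwines the generating fields, so by (7) it intertwines all vertex operators. Its image is as stated by (H5). It is unique because, by (4), $\iota(M)$ generates $\widehat M$ under $T$ and the vertex operators. ∎

### The two provisos in Theorem 6(b)

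Convention (13) cannot be avoided: by part (a), it holds in every homomorphic image of $\widehat M$.

As for the exponents, [H1] follows [H2, Proposition 3.7] and takes the least positive $N_{ij}$ with $z^{N_{ij}}Y_V(e_i,z)e_j\in V[[z]]$. This is only the case $r=0$ of (12). For semisimple $g$ the two conditions coincide. For general $g$ the printed choice can make the universal property false.

**Example.** Let $V$ be the Heisenberg vertex algebra on the space $\mathfrak h$ with basis $e_1,e_2,e_3$ and symmetric form $(e_2|e_2)=1$, $(e_1|e_3)=-1$, all other pairings being zero. Let $\mathcal N$ send $e_1\mapsto e_2\mapsto e_3\mapsto0$. This map is skew, so the isometry $-e^{2\pi i\mathcal N}$ of $\mathfrak h$ induces an automorphism $g$ of $V$.

The printed choice gives $N_{11}=1$. Differentiating (R2) for $i=j=1$ with respect to the formal variables $\log x$ and $\log y$ gives
$$(x-y)[Y(e_2,x),Y(e_2,y)]=0\quad\text{on }\widehat M.$$
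So (2) holds for $u=v=e_2$ with $N=1$, and its right side has no negative powers of $z$. But the coefficient of $z^{-1}$ on its left side is $Y(\mathbf 1,y)w=w$. Hence $\widehat M=0$ for all $M$ and $B$.

Nonzero graded modules do exist here. One is the twisted Fock module $S(\mathfrak h\otimes t^{-1/2}\mathbb C[t^{-1}])$ of [B, §6], with $L(0)$ and $T$ given by the conformal vector and with $g$ acting as $e^{-2\pi iL(0)}$. So the exponents must be enlarged, and (12) suffices. Theorems 4.3 and 5.1 of [H1] are unaffected.

## References

[B] B. Bakalov, *Twisted logarithmic modules of vertex algebras*, Comm. Math. Phys. 345 (2016); arXiv:1504.06381.

[DLM] B. Doyon, J. Lepowsky and A. Milas, *Twisted vertex operators and Bernoulli polynomials*, Commun. Contemp. Math. 8 (2006).

[FHL] I. Frenkel, Y.-Z. Huang and J. Lepowsky, *On axiomatic approaches to vertex operator algebras and modules*, Mem. Amer. Math. Soc. 104 (1993), no. 494.

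[G] P. Goddard, *Meromorphic conformal field theory*, in: Infinite-Dimensional Lie Algebras and Groups, World Scientific, 1989.

[H1] Y.-Z. Huang, *A construction of lower-bounded generalized twisted modules for a grading-restricted vertex (super)algebra*, arXiv:1903.00737.

[H2] Y.-Z. Huang, *Twist vertex operators for twisted modules*, arXiv:1902.09734.

[H3] Y.-Z. Huang, *Generators, spanning sets and existence of twisted modules for a grading-restricted vertex (super)algebra*, arXiv:1905.13138.

[H4] Y.-Z. Huang, *Two constructions of grading-restricted vertex (super)algebras*, arXiv:1507.06098.

[HY] Y.-Z. Huang and J. Yang, *Associative algebras for (logarithmic) twisted modules for a vertex operator algebra*, arXiv:1603.04367.

[L] H.-S. Li, *Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules*, arXiv:q-alg/9504022.

Numbered citations refer to the arXiv versions.
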